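\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bde}{\mathbf e}
\newcommand{\beps}{\boldsymbol\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Un}[1]{U_q(\mathfrak n_{#1})}
\newcommand{\Ub}[1]{U_q(\mathfrak b_{#1})}

\begin{document}
\begin{center}
{\Large\bf Weight functions for all quantum affine algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the universal weight function, that is, the projection of a product of Drinfeld currents, for every quantum affine algebra, twisted or untwisted. The answer is one sum over permutations, of the same form in all types. We deduce that the weight function is a finite sum of ordered products of one-variable currents, with polynomial coefficients over an explicit denominator. This proves a conjecture of Enriquez, Khoroshkin and Pakuliak and extends it to the twisted types.
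\end{abstract}

\section{Introduction}

Off-shell Bethe vectors of a quantum affine algebra are values of a single family of series with coefficients in its Borel subalgebra, the universal weight function. Enriquez, Khoroshkin and Pakuliak \cite{EKP} constructed it for untwisted algebras as the projection
$$W(z_1,\dots,z_n)=P^+\bigl(f_{i_1}(z_1)\cdots f_{i_n}(z_n)\bigr)$$
of a product of Drinfeld currents. They conjectured that $W$ is a finite expression in half-currents and zero modes, with coefficients having a prescribed denominator \cite[Conjecture 4.4]{EKP}.

The projection has been computed one type at a time: for $\widehat{\mathfrak{sl}}_2$ and $\widehat{\mathfrak{sl}}_3$ in \cite{KP1}, for $\widehat{\mathfrak{gl}}_N$ in \cite{KP2,OPS}, and for $A_2^{(2)}$ by Khoroshkin and Shapiro \cite{KS}. For Yangian doubles of the classical series, Liashyk, Pakuliak and Ragoucy recently showed that the projections are Bethe vectors satisfying explicit recurrence relations \cite{LPR1,LPR2}. We know of no earlier formula covering all types, and of no proof of the conjecture.

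This paper gives a closed formula for $W$ in every affine type (Theorem \ref{T1}). It also gives a unique expansion of $W$ in ordered products of composite currents (Theorem \ref{T2}), from which the conjecture follows. The coefficients of the second expansion are computed by a finite recursion; we do not have a closed form for them.

The main tool is the shuffle algebra of Feigin, Odesskii and Enriquez \cite{E}, with Negu\c t's slope subalgebras \cite{N1,N2}. The shape of Theorem \ref{T1}, and the cancellation of poles in its proof, are modelled on the formulae of Langlands and Arthur for truncated Eisenstein series \cite{A}, through Kapranov's analogy between currents and Eisenstein series \cite{K}. The kernel is a multiplicative version of the one in the weight function of Schechtman and Varchenko \cite{SV}.

Section 2 recalls the two realizations of a quantum affine algebra. Section 3 describes the projections in terms of rational functions, and Section 4 introduces composite currents. The main results are stated in Section 5 and proved, together with the propositions of Sections 3 and 4, in Section 6. Section 7 gives examples and a comparison with \cite{KS}.

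\section{Two descriptions of a quantum affine algebra}

Throughout, $q\in\CC^\times$ is not a root of unity, and a square root of $q$ is fixed. The facts recalled in this section are standard. Some of the sources treat $q$ as an indeterminate; as is customary, we use them for any such $q$.

\subsection{Chevalley generators}

Consider an affine Dynkin diagram $X_N^{(r)}$. It comes from an automorphism $\theta$ of order $r$ of the diagram $X_N$. Let $(c_{ij})$ be the symmetrized Cartan matrix of $X_N$, and $\omega$ a primitive $r$-th root of unity. Choose a connected set $I$ of representatives of the $\theta$-orbits. For $i,j\in I$ and $s\in\ZZ/r$ put
$$c^s_{ij}=c_{i,\theta^sj},\qquad (\al_i,\al_j)=\sum_s c_{ij}^s,\qquad
d_i=\begin{cases}r,&\theta i=i,\\ 1,&\theta i\ne i.\end{cases}$$
The affine nodes are $I\cup\{0\}$, where $\al_0$ has coefficient $1$ in the null root $\delta$. Every real root is $\pm\beta+k\delta$ with $0\ne\beta=\sum_{i\in I}\beta_i\al_i$ and $\beta_i\in\ZZ_{\ge0}$. The height of $\beta$ is $\sum\beta_i$. The vector $-\al_i+k\delta$ is a root exactly when $d_i\mid k$.

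Let $U$ be the Drinfeld--Jimbo algebra with generators $E_i,F_i,k_i^{\pm1}$, $i\in I\cup\{0\}$, taken with $k_\delta=1$ and without the grading element. The $E_i$ generate $\Un+$ and the $F_i$ generate $\Un-$. Adding the $k_i^{\pm1}$ gives the Borel subalgebras $\Ub\pm$, and $U=\Un-\otimes\Ub+$.

\subsection{Drinfeld currents}

Put
\begin{equation}\label{zeta}
\zeta_{ij}(x)=\prod_{s\in\ZZ/r}\frac{x-\omega^sq^{c_{ij}^s}}{x-\omega^s},\qquad
g_{ij}(x)=\frac{\zeta_{ij}(x)}{\zeta_{ji}(1/x)}=\prod_{s\in\ZZ/r}\frac{x-\omega^sq^{c^s_{ij}}}{q^{c^s_{ij}}x-\omega^s}.
\end{equation}
These are functions of $x^{d_i}$, and also of $x^{d_j}$. We have $\zeta_{ij}(\infty)=1$ and $\zeta_{ij}(0)=q^{(\al_i,\al_j)}$.

By \cite{D,B1,Da1,Da2}, $U$ contains elements $e_{i,k},f_{i,k}$ ($i\in I$, $k\in d_i\ZZ$) with $e_{i,0}=E_i$ and $f_{i,0}=F_i$. It also contains the coefficients of series $K_i^\pm(z)=k_i^{\pm1}+\cdots$ in $z^{\mp d_i}$. Set $f_{i,k}=0$ if $d_i\nmid k$, and
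$$f_i(z)=\sum_{k\in\ZZ}f_{i,k}z^{-k},\qquad f_i^+(z)=\sum_{k>0}f_{i,k}z^{-k}.$$
Write $\oint(\cdot)\frac{dw}w$ for the constant term in $w$. We need the relations
\begin{align}
K_i^\pm(z)f_j(w)&=g_{ij}(z/w)\,f_j(w)K_i^\pm(z),\label{Kf}\\
[e_{i,l},f_{j,k}]&=\delta_{ij}\,\kappa_i\oint u^{k+l}\bigl(K_i^+(u)-K_i^-(u)\bigr)\frac{du}u,\label{ef}
\end{align}
where $g_{ij}$ is expanded in $z^{\mp1}$ and $\kappa_i\in\CC^\times$. Let $U_f$ be the subalgebra generated by the $f_{i,k}$. By the triangular decomposition of this realization, the coefficients of $1,z^{-d_i},z^{-2d_i},\dots$ in $K^+_i(z)$ are left linearly independent over $U_f$.

An element of weight $-\beta+k\delta$ is called homogeneous, of \emph{content} $\beta$ and \emph{degree} $k$. Thus $f_{i,k}$ has content $\al_i$ and degree $k$.

\subsection{The braid group action}

Regard the root $-\beta+k\delta$ as the function $k-\beta(p)$ on $\mathbb R^I$, where $\beta(p)=\sum\beta_ip_i$. The fundamental alcove $\mathfrak a$ contains $\beps=(\epsilon,\dots,\epsilon)$ for small $\epsilon>0$. The symbol $\bm$ always denotes a vector with $m_i\in d_i\ZZ_{\ge0}$, and $\bde_i$ is a coordinate vector. The translation $t_\bm$ belongs to the extended affine Weyl group. Let $T_w$ be Lusztig's automorphisms, with $T_j(F_j)=-k_j^{-1}E_j$, and let $\bar T_w=(T_{w^{-1}})^{-1}$.

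\begin{itemize}
\item[(B1)] If $w\al_j>0$, then $T_w(E_j)\in\Un+$. There are twisted derivations $r_j$, ${}_jr$ of $\Un+$ such that $[y,F_j]$ is proportional to $r_j(y)k_j-k_j^{-1}\,{}_jr(y)$. Each $r_j$ commutes with each ${}_ir$. If $y$ and $T_j(y)$ lie in $\Un+$, then ${}_jr(y)=0$. See \cite[1.2.13, 3.1.6, 38.1.6, 40.1.2]{L}.

\item[(B2)] A reduced word for $w$ gives root vectors $\bar T_{j_1}\cdots\bar T_{j_{l-1}}(F_{j_l})$, one for each root that is negative on $\mathfrak a$ and positive on $w\mathfrak a$. Their ordered monomials, in either order, span a subalgebra $U[w]\subset\Un-$ depending only on $w\mathfrak a$. In particular $U[w_1w_2]=\bar T_{w_1}(U[w_2])\,U[w_1]$ when the lengths add. For the longest element of a finite standard parabolic subgroup, $U[w]$ is generated by the corresponding $F_j$. See \cite[40.2]{L} and \cite{LS,B2}.

\item[(B3)] $T_{t_\bm}(f_{i,k})=\pm f_{i,k+m_i}$, with a sign independent of $k$ \cite{B1,Da1}. Hence $\tau^\bm\colon f_{i,k}\mapsto f_{i,k+m_i}$ is an automorphism of $U_f$.
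\end{itemize}

\section{Borel subalgebras and projections}

\subsection{Rational functions}

Give the variable $w_a$ the colour $i_a$. Let $\Sym$ denote averaging over the substitutions $w_a\mapsto\eta_aw_a$ with $\eta_a^{d_{i_a}}=1$, followed by summation over the colour-preserving permutations. For $x=f_{i_1,k_1}\cdots f_{i_n,k_n}$ put
\begin{equation}\label{hat}
\hat x=\Sym\Bigl(w_1^{k_1}\cdots w_n^{k_n}\prod_{a<b}\zeta_{i_ai_b}(w_a/w_b)\Bigr).
\end{equation}
This is a Laurent polynomial divided by $\Delta(w)=\prod_{a<b}(w_a^r-w_b^r)$. Clearly
\begin{equation}\label{shuffle}
\widehat{xy}=\sum_{J_1\sqcup J_2}\hat x(w_{J_1})\,\hat y(w_{J_2})\prod_{a\in J_1,\,b\in J_2}\zeta_{i_ai_b}(w_a/w_b),
\end{equation}
where the sets $J_1$ and $J_2$ have the contents of $x$ and $y$.

\begin{prop}\label{embed}
The map $x\mapsto\hat x$ is well defined and injective on $U_f$.
\end{prop}

For a set $J$ of variables, replace $w_a$ by $tw_a$ for all $a\in J$. Let $\ord_J$ be the order of the result at $t=0$, and $\deg_J$ its degree at $t=\infty$. Define, in each content,
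$$U^{\le\bm}=\Bigl\{x:\ \deg_J\hat x\le\sum_{a\in J}m_{i_a}\ \text{for all }J\Bigr\},\qquad
U^{>0}=\{x:\ \ord_J\hat x>0\ \text{for all }J\ne\emptyset\}.$$
These are conditions on the individual monomials of $\Delta\hat x$. Since $\zeta_{ij}$ is finite at $0$ and $\infty$, both spaces are graded subalgebras of $U_f$. Also $U^{\le\bm}=\tau^\bm U^{\le0}$.

\subsection{Projections and the universal weight function}

Put $U_f^\pm=U_f\cap\Ub\pm$ and $N^\bm=U_f^+\cap\tau^\bm(U_f^-)$. For $x$ of content $\beta$ and $j\in I$, let
$$S_j(x)=xf_{j,0}-q^{-(\beta,\al_j)}f_{j,0}\,x$$
be the screening operator, as in \cite{KP1}. Let $B^\bm$ be the smallest subalgebra that contains the $f_{i,k}$ with $0<k\le m_i$ and is stable under all $S_j$. Call $\bm$ \emph{good} in either of two cases:
\begin{itemize}
\item[(a)] $\bm=(m,\dots,m)$, where $m$ is a multiple of $r$ that is large enough for the given type;
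\item[(b)] $\bm=\bde_i$, $d_i=1$, and $q$ is transcendental.
\end{itemize}

\begin{prop}\label{borel}
\begin{itemize}
\item[(i)] $U_f^-=U^{\le0}$ and $U_f^+=U^{>0}$. The algebra $U_f^-$ is generated by the $f_{i,k}$ with $k\le0$. Multiplication $U_f^-\otimes U_f^+\to U_f$ is bijective.
\item[(ii)] Multiplication gives bijections $U_f^-\otimes N^\bm\to U^{\le\bm}$ and $N^\bm\otimes\tau^\bm N^{\bm'}\to N^{\bm+\bm'}$. In each content, $N^\bm$ is finite dimensional.
\item[(iii)] If $\bm$ is good, then $N^\bm=B^\bm$.
\end{itemize}
\end{prop}

For Proposition \ref{embed} see \cite{E,NT} in the untwisted case and \cite{NW} in the twisted case. The factorization by slopes, and its relation to the untwisted Borel subalgebras, are due to Negu\c t \cite{N1,N2}. We include proofs that treat all types together.

Let $\varepsilon$ be the counit. The projections are $P^+(yb)=\varepsilon(y)b$ and $P^-(yb)=y\,\varepsilon(b)$, for $y\in U_f^-$ and $b\in U_f^+$. The \emph{universal weight function} is
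$$W(z_1,\dots,z_n)=P^+\bigl(f_{i_1}(z_1)\cdots f_{i_n}(z_n)\bigr),\qquad i_1,\dots,i_n\in I.$$
The comultiplication property behind this name is established in \cite{EKP} for untwisted types and in \cite{KS} for $A_2^{(2)}$. We do not use that property, and in the other types we take the projection as the definition.

\section{Composite currents}

Put $N_i=N^{d_i\bde_i}$ and $\tau_i=\tau^{d_i\bde_i}$. Consider the substitution
$$\psi_{i,z}\colon\ f_{j,k}\mapsto f_{j,k}-\delta_{ij}z^{-d_i}f_{j,k+d_i}.$$
It multiplies $\hat x$ by $\prod_{a:\,i_a=i}(1-w_a^{d_i}/z^{d_i})$, so it is an automorphism of $U_f[[z^{-1}]]$. It is essentially conjugation by a $T$-series of Frenkel and Hernandez; related polynomiality results for the $R$-matrix are due to Zhang \cite{Z}.

For homogeneous $b\in N_i$ define the \emph{composite current}
\begin{equation}\label{comp}
b(z)=z^{-\deg b}\,\psi_{i,z}^{-1}(b)=\sum_{l\ge0}b_lz^{-l}.
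\end{equation}
Here $b_l\in U_f^+$ has degree $l$, and the first nonzero $b_l$ is $b$. For example, $b=f_{i,d_i}$ gives $f^+_i(z)$. These series play the role of the projected currents $P(f(z))$ and $P(s(z))$ of \cite{KS}.

\begin{prop}\label{half}
Every $b(z)$, $b\in N_i$, is a noncommutative polynomial with constant coefficients in the $f_{j,0}$ and the $f_j^+(\omega^sq^lz)$, where $j\in I$ and $s,l\in\ZZ$. If $d_i=1$ and $q$ is transcendental, the $f_{j,0}$ and the single half-current $f_i^+(z)$ suffice.
\end{prop}

\section{Calculation of the weight function}

\subsection{Notation}

Fix $i_1,\dots,i_n\in I$. Put $x_a=w_a/z_a$ and $x_0=x_{n+1}=1$. Extend $\sigma\in\mathfrak S_n$ by $\sigma(0)=0$ and $\sigma(n+1)=n+1$. Define
\begin{gather*}
M_\sigma(z)=\prod_{\substack{a<b\\ \sigma^{-1}(a)>\sigma^{-1}(b)}}g_{i_ai_b}(z_a/z_b),\qquad
G_\sigma(w,z)=\prod_{a=1}^n\frac{x_{\sigma(a)}}{x_{\sigma(a+1)}-x_{\sigma(a)}},\\
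f_\sigma(w)=f_{i_{\sigma(1)}}(w_{\sigma(1)})\cdots f_{i_{\sigma(n)}}(w_{\sigma(n)}),\qquad
A(z)=\prod_{a<b}\ \prod_{s:\,c^s_{i_ai_b}\ne0}\bigl(z_a-\omega^sq^{-c^s_{i_ai_b}}z_b\bigr).
\end{gather*}
Note that $AM_\sigma$ is a polynomial. Let $D_\sigma=\{a:\sigma(a)>\sigma(a+1)\}$. Let $C_\sigma$ be the set of $k\in\ZZ^n$ such that, for $1\le a\le n$,
$$k_1+\dots+k_a\le0\ \text{ if }a\in D_\sigma,\qquad k_1+\dots+k_a>0\ \text{ if }a\notin D_\sigma.$$
Finally, fix a homogeneous basis $\mathcal B_i$ of each $N_i$.

\subsection{Main results}

\begin{theor}\label{T1}
For every quantum affine algebra,
\begin{equation}\label{main}
W(z_1,\dots,z_n)=\sum_{\sigma\in\mathfrak S_n}M_\sigma(z)\oint G_\sigma(w,z)\,f_\sigma(w)\,\frac{dw_1}{w_1}\cdots\frac{dw_n}{w_n},
\end{equation}
where $M_\sigma$ and $G_\sigma$ are expanded in powers of $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$. In terms of modes,
\begin{equation}\label{modes}
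W=\sum_{\sigma\in\mathfrak S_n}(-1)^{|D_\sigma|}M_\sigma(z)\sum_{k\in C_\sigma}
f_{i_{\sigma(1)},k_1}\cdots f_{i_{\sigma(n)},k_n}\,z_{\sigma(1)}^{-k_1}\cdots z_{\sigma(n)}^{-k_n}.
\end{equation}
The coefficient of each monomial in $z$ on the right is a finite sum in $U_f$.
\end{theor}

\begin{theor}\label{T2}
For every quantum affine algebra there is a unique finite expansion
\begin{equation}\label{ordered}
W(z_1,\dots,z_n)=\frac1{A(z)}\sum_{b^1\in\mathcal B_{i_1},\dots,\,b^n\in\mathcal B_{i_n}}p_{b^1,\dots,b^n}(z)\;b^1(z_1)\cdots b^n(z_n)
\end{equation}
with rational coefficients. The $p_{b^1,\dots,b^n}$ are homogeneous polynomials of degree $\deg A$.
\end{theor}

The polynomials are computed by the recursion \eqref{rec} below.

\begin{cor}[Conjecture 4.4 of \cite{EKP}]
In every untwisted type, $W$ is a linear combination of noncommutative polynomials in the $f_j^+(q^lz_a)$ and $f_{j,0}$, with coefficients of the form
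$$\frac{p(z)}{\prod_{a<b}\bigl(z_a-q^{-(\al_{i_a},\al_{i_b})}z_b\bigr)},$$
where $p$ is a homogeneous polynomial of degree $n(n-1)/2$. For transcendental $q$, only the unshifted half-currents $f^+_{i_a}(z_a)$ and the $f_{j,0}$ are needed.
\end{cor}
\begin{proof}
Insert Proposition \ref{half} in \eqref{ordered}. Then multiply numerator and denominator by $z_a-z_b$ for each pair $a<b$ with $(\al_{i_a},\al_{i_b})=0$.
\end{proof}

Let $V$ be a finite dimensional $U$-module. By \eqref{Kf}, the commutator with a suitable multiple of the $z^{-d_i}$ coefficient of $k_i^{-1}K^+_i(z)$ sends $f_{i,k}$ to $f_{i,k+d_i}$. Hence the $f_{i,k}$ satisfy a linear recurrence on $V$, and
$$f_{i,k}|_V=\sum_{u\in\CC^\times,\ l\ge0}k^lu^kX_{i,u,l}$$
for finitely many operators $X_{i,u,l}$.

\begin{cor}
On $V$, the series $W$ is the expansion of the rational function
$$\sum_{\sigma}M_\sigma(z)\sum_{u_a,\,l_a}\Bigl(\prod_a(w_a\partial_{w_a})^{l_a}G_\sigma\Bigr)\Big|_{w=u}\,
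X_{i_{\sigma(1)},u_{\sigma(1)},l_{\sigma(1)}}\cdots X_{i_{\sigma(n)},u_{\sigma(n)},l_{\sigma(n)}}.$$
The poles of $AW$ lie on hyperplanes $z_a=\mathrm{const}$.
\end{cor}
\begin{proof}
The expansion in \eqref{main} commutes with differentiation and evaluation in $w$, which gives the formula. Each $f_j^+(z)$ is rational on $V$, so the last claim follows from \eqref{ordered} and Proposition \ref{half}.
\end{proof}

In \cite{EKP} this rationality was conditional on the conjecture.

\subsection{The opposite projection}

\begin{theor}\label{T3}
The series $P^-(f_{i_1}(z_1)\cdots f_{i_n}(z_n))$ is given by the right side of \eqref{main} with $G_\sigma$ replaced by
$$G^-_\sigma=\prod_{a=1}^n\frac{x_{\sigma(a)}}{x_{\sigma(a)}-x_{\sigma(a-1)}},$$
and with the expansion taken in powers of $z_1,z_2/z_1,\dots,z_n/z_{n-1}$.
\end{theor}

\section{Proofs}

\subsection{Proof of Proposition \ref{embed}}

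Let $x$ be a homogeneous element of the free algebra on the $f_{i,k}$, $k\in d_i\ZZ$, of content $\beta$. Let $\bar x$ be its image in $U_f$. We show, by induction on the height of $\beta$, that $\bar x=0$ if and only if $\hat x=0$. The case $\beta=0$ is trivial.

For a word $x=f_{i_1,k_1}\cdots f_{i_n,k_n}$ put
$$\partial_i^\pm(u)x=\sum_{a:\,i_a=i}u^{k_a}f_{i_1,k_1}\cdots f_{i_{a-1},k_{a-1}}\prod_{b>a}^{\longrightarrow}\oint g_{ii_b}(u/w)\,w^{k_b}f_{i_b}(w)\frac{dw}w,$$
expanded in $u^{\mp1}$, and extend linearly. Relations \eqref{Kf} and \eqref{ef} give
\begin{equation}\label{ex}
[e_{i,l},\bar x]=\kappa_i\oint u^l\Bigl(\overline{\partial_i^+(u)x}\,K_i^+(u)-\overline{\partial_i^-(u)x}\,K_i^-(u)\Bigr)\frac{du}u.
\end{equation}
By \eqref{zeta} and \eqref{hat}, the series $\widehat{\partial^\pm_i(u)x}$ are the two expansions of
\begin{equation}\label{der}
\hat x(w',u)\Big/\prod_b\zeta_{i_bi}(w'_b/u),
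\end{equation}
where $u$ is substituted for a variable of colour $i$ and $w'$ denotes the other variables.

Suppose $\bar x=0$, and take $i$ with $\beta_i>0$. For large $l$ the term with $K^-_i$ in \eqref{ex} vanishes. The coefficients of $K_i^+$ are independent over $U_f$, so $\overline{\partial_i^+(u)x}=0$. By induction \eqref{der} vanishes, and $\hat x=0$.

Suppose $\hat x=0$. After applying some $(\tau^\bm)^{-1}$, we may assume that only modes with $k\le0$ occur in $x$. Then $\bar x\in\Un-$ by (B2) and (B3). Choose $i\in I$ with $(\beta,\al_i)>0$. By induction and \eqref{ex}, $[E_i,\bar x]=0$. This commutator lies in $\Un-k_i\oplus\Un-k_i^{-1}$, so it also vanishes before the relation $k_\delta=1$ is imposed.

Let $v$ be the highest vector of an integrable highest weight module, with $i$-th weight $h$. The vector $\bar xF_i^hv$ has $i$-th weight at most $-h-1$ and is killed by $E_i^{h+1}$. Hence it is zero. Applying $E_i^h$ gives $\bar xv=0$. As this holds for all dominant weights, $\bar x=0$. \qed

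\subsection{Proof of Proposition \ref{borel}}

For $x\neq0$ of a given content put $h(x)=\max_J\deg_J\hat x$. By \eqref{shuffle}, $h(xy)\le h(x)+h(y)$. If $x$ has degree $k$, then $\deg_J\hat x+\ord_{J^c}\hat x=k$. So a homogeneous $b\in U^{>0}$ satisfies $\deg_J\hat b<\deg b$ unless $J$ contains all its variables.

\begin{lem}\label{lead}
Let $x=\sum_\nu y_\nu b_\nu$ be a nonempty sum of terms of the same weight. Suppose that the $y_\nu\in U^{\le0}$ are homogeneous and linearly independent, and that the $b_\nu\in U^{>0}$ are homogeneous and nonzero. Then $x\ne0$ and $h(x)=\max_\nu\deg b_\nu$. If $x\in U^{\le\bm}$, then all $b_\nu\in U^{\le\bm}$.
\end{lem}
\begin{proof}
Let $k=\max\deg b_\nu$. Among the contents of the $b_\nu$ of degree $k$, choose $\gamma$ of minimal height. Expand $\hat x$ by \eqref{shuffle}. For any $J$, every term has $\deg_J\le k$, and equality requires $\deg b_\nu=k$ and $J_2\subset J$. If $J$ has content $\gamma$, this forces $J_2=J$. Therefore
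\begin{equation}\label{limit}
\lim_{t\to\infty}t^{-k}\hat x(w_{J^c},tw_J)=c\,{\sum_\nu}'\,\hat y_\nu(w_{J^c})\,\hat b_\nu(w_J),\qquad c\ne0,
\end{equation}
where the sum is over the $b_\nu$ of content $\gamma$ and degree $k$. It is nonzero, which proves the first two claims.

For $J'\subset J$, the limit does not increase $\deg_{J'}$. Indeed, the numerator $\Delta\hat x$ only loses monomials, and each factor of $\Delta$ keeps its $\deg_{J'}$. So if $x\in U^{\le\bm}$, the independence of the $\hat y_\nu$ shows that the $b_\nu$ in \eqref{limit} lie in $U^{\le\bm}$. Subtract these terms from $x$ and repeat.
\end{proof}

Let $Y^\bm=U[w]$, where $w\mathfrak a$ contains $-\bm-\beps$. Its root vectors correspond to the roots $-\beta+k\delta$ with $-\beta(\bm)\le k\le0$. A path along which all coordinates weakly decrease crosses each wall at most once. Cutting such a path at points inside alcoves therefore gives a factorization in which lengths add. By (B2), the algebras $Y^\bm$ increase with $\bm$. Cutting at $-\bm+\beps$ gives
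\begin{equation}\label{YY}
Y^{\bm+\bm'}=T_{t_\bm}^{-1}(Y^{\bm'})\,Y^\bm.
\end{equation}
Since $F_i\in Y^0$ for $i\in I$, it follows from (B3) that $f_{i,k}\in Y^\bm$ for $-m_i\le k\le0$.

\begin{lem}\label{gen}
If $\bm$ is good, these $f_{i,k}$ generate $Y^\bm$.
\end{lem}
\begin{proof}
Let $\gamma=-\beta+k\delta$ be a root of $Y^\bm$, with $\beta$ of height at least $2$. Choose $j\in I$ with $(\beta,\al_j)>0$. For every $l\in d_j\ZZ$, the root $\gamma_l=-\al_j+l\delta$ satisfies $(\gamma,\gamma_l)>0$. Hence $\gamma-\gamma_l$ is a root, and in the affine Lie algebra
\begin{equation}\label{lie}
\mathfrak g_\gamma=[\mathfrak g_{\gamma-\gamma_l},\mathfrak g_{\gamma_l}].
\end{equation}

\emph{Case (a).} The part of $Y^\bm$ of height one is spanned by the $f_{i,k}$. By induction on the height, it suffices to find, for each $\gamma$, one reduced word whose root vector of weight $\gamma$ is a sum of products of elements of $Y^\bm$ of smaller height.

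Suppose first that $\beta$ is not a multiple of $\al_j$. On each slice $p_j=0,-d_j,\dots,-m$ of the cube $[-m,0]^I$, the values $\beta(p)$ fill an interval of length at least $m$. Consecutive intervals differ by a shift of $\beta_jd_j$. Only finitely many $\beta$ occur, so for large $m$ the intervals cover $[-\beta(\bm),0]$. Thus some point $p$ of the cube has $\beta(p)=k$ and $p_j=l\in d_j\ZZ$.

The broken line through $\beps$, $p+\beps$, $p-\beps$, $-\bm-\beps$ gives $w=w_1w_2w_3$, with lengths adding. Its middle segment crosses exactly the walls through $p$, so $w_2$ is the longest element of a finite standard parabolic subgroup. The roots $\gamma$, $\gamma_l$ and $\gamma-\gamma_l$ all belong to this segment. Hence $-w_1^{-1}\gamma$ is a positive root of the parabolic subsystem, and it is not simple. By (B2), the root vector of weight $\gamma$ is a sum of products of at least two elements $\bar T_{w_1}(F_s)\in Y^\bm$, as required.

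The remaining possibility is $\beta=2\al_j$, in type $A_{2N}^{(2)}$. Here
$$\zeta_{jj}(w_1/w_2)=\frac{(w_1-q^2w_2)(w_1+q^{-1}w_2)}{w_1^2-w_2^2}.$$
For a Laurent polynomial $\rho$, we have $\Sym(\rho\,\zeta_{jj})=0$ exactly when $\rho$ is a symmetric multiple of $(w_2-q^2w_1)(w_2+q^{-1}w_1)$. So the products $f_{j,k}f_{j,k'}$ with $-m\le k,k'\le0$ span a space of dimension $(m+1)^2-\binom m2=\binom{m+2}2+m$. This is the number of ordered monomials of content $2\al_j$, so the products span that part of $Y^\bm$.

\emph{Case (b).} In \eqref{lie} take $l=-1$ if $j=i$ and $k<0$, and $l=0$ otherwise. Then $\gamma_l$ and $\gamma-\gamma_l$ are roots of $Y^\bm$. So the Lie algebra spanned by the root spaces attached to $Y^\bm$ is generated in height one. The $f_{j,0}$ and $f_{i,-1}$ are Lusztig root vectors up to sign, and they specialize at $q=1$ to nonzero root vectors. The algebra they generate at $q=1$ thus has, in each weight, dimension equal to the number of ordered monomials. For transcendental $q$ the dimension is at least as large, so they generate $Y^\bm$.
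\end{proof}

Put $Y=\bigcup Y^\bm$ and $B=\bigcup B^\bm$. By Lemma \ref{gen}, $Y$ is generated by the $f_{i,k}$ with $k\le0$. Hence $Y\subset U^{\le0}\cap\Un-$. We claim that
\begin{equation}\label{Bin}
B\subset U^{>0}\cap\Ub+.
\end{equation}

Let $x\in U^{>0}$ have content $\beta$. Then
$$\widehat{S_jx}=\sum_{a:\,i_a=j}\hat x\bigl((w_b)_{b\ne a}\bigr)\Bigl(\prod_{b\ne a}\zeta_{i_bj}(w_b/w_a)-q^{-(\beta,\al_j)}\prod_{b\ne a}\zeta_{ji_b}(w_a/w_b)\Bigr).$$
Let $w_J\to0$, with $J\ne\emptyset$. The bracket stays bounded. The first factor vanishes unless $J=\{a\}$, and then the bracket vanishes. So $S_j$ preserves $U^{>0}$, and $B\subset U^{>0}$.

Next let $H=\bigcap_{j\in I}\ker{}_jr\subset\Un+$. Consider the elements $yk_\beta$, where $y\in H$ has weight in $-\beta+\ZZ\delta$ and $k_\beta=\prod k_i^{\beta_i}$. They span a subalgebra of $\Ub+$. By (B1), $S_j(yk_\beta)$ is proportional to $r_j(y)k_{\beta+\al_j}$, and $r_j(y)\in H$. So this subalgebra is stable under the $S_j$.

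It also contains $f_{i,k}$ for $0<k\in d_i\ZZ$. Indeed, $t=t_{k\bde_i}$ satisfies $t\al_i<0$, and $t^{-1}\al_j>0$ for $j\in I$. Therefore $t=t's_i$, and lengths add in $s_jt's_i$. Then $f_{i,k}=\pm T_{t'}(k_i^{-1}E_i)=\pm k_iy$ with $y=T_{t'}(E_i)$. By (B1), $y$ and all $T_j(y)$, $j\in I$, lie in $\Un+$, so $y\in H$. This proves \eqref{Bin}.

Let $\bm$ be good. By \eqref{YY}, $\tau^\bm Y=Y\cdot\tau^\bm Y^\bm$. By Lemma \ref{gen}, $\tau^\bm Y^\bm$ is generated by the $f_{i,k}$ with $0\le k\le m_i$. The space $YB^\bm$ is stable under right multiplication by these elements, because $bf_{j,0}-S_j(b)$ is proportional to $f_{j,0}b$. Hence
\begin{equation}\label{YB}
\tau^\bm Y=YB^\bm.
\end{equation}
Letting $\bm$ grow, we get $U_f=YB$. By Lemma \ref{lead}, multiplication $U^{\le0}\otimes U^{>0}\to U_f$ is injective. It is therefore bijective, with $Y=U^{\le0}$ and $B=U^{>0}$. Comparing $U_f=Y\otimes B$ with $U=\Un-\otimes\Ub+$ gives $U_f^-=Y$ and $U_f^+=B$. This proves (i), and \eqref{YB} then gives (iii).

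The first bijection in (ii) follows from the last claim of Lemma \ref{lead}. Applying it twice,
$$U^{\le\bm+\bm'}=\tau^\bm(U_f^-\otimes N^{\bm'})=U_f^-\otimes N^\bm\otimes\tau^\bm N^{\bm'}.$$
The last two factors lie in $U^{>0}$, which gives the second bijection. Finally, in a given content $(\tau^{\bm})^{-1}N^\bm$ lies in finitely many weight spaces of $\Un-$. \qed

\medskip
We record one consequence. If $b\in U_f^+$ and $y\in U_f^-$ are homogeneous, then $h(by)\le\deg b$. By Lemma \ref{lead},
\begin{equation}\label{drop}
by\in U_f^-\cdot\{\text{elements of $U_f^+$ of degree at most }\deg b\}.
\end{equation}

\subsection{Proof of Proposition \ref{half}}

Take a good $\bm=(m,\dots,m)$ and put $\pi(x)=\prod_{0\le l<m/r}(1-q^{-lr}x^r)$. This polynomial has degree $m$, has simple roots $\omega^sq^l$, and is divisible by $1-x^{d_i}$. By Proposition \ref{borel}(i),
$$\widehat{b(z)}\,\prod_a\pi(w_a/z)=\sum_kz^{-k}\hat c_k,$$
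a finite sum with $c_k\in N^\bm$ of degree $k$. By Proposition \ref{borel}(iii), $\sum z^{-k}c_k$ is a polynomial with constant coefficients in the $z^{-k}f_{j,k}$, $0\le k\le m$.

Division by $\prod_a\pi(w_a/z)$ replaces $z^{-k}f_{j,k}$ by $\oint x^k\pi(x)^{-1}f_j(w)\frac{dw}w$, where $x=w/z$. The function $x^k/\pi(x)$ is a linear combination of $1$ and the fractions $x/(c-x)$ with $\pi(c)=0$. These give $f_{j,0}$ and $f_j^+(cz)$ respectively.

Under the hypotheses of the second statement, $N_i=B^{\bde_i}$. So $b$ is a polynomial in $f_{i,1}$ and the $f_{j,0}$, and $b(z)$ results from the substitution $f_{i,1}\mapsto f_i^+(z)$, $f_{j,0}\mapsto f_{j,0}+\delta_{ij}f_i^+(z)$. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

Let $X$ be the right side of \eqref{main}. In the chosen domain,
$$\frac{x_b}{x_c-x_b}=\sum_{l>0}(x_b/x_c)^l\quad(b<c),\qquad
\frac{x_b}{x_c-x_b}=-\sum_{l\le0}(x_b/x_c)^l\quad(b>c).$$
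Both are power series in $z_2/z_1,\dots,1/z_n$ over $\CC[w^{\pm1}]$. So each coefficient of $X$ is a finite sum. If $k_a$ is the total exponent of $x_{\sigma(a)}$ in $G_\sigma$, then the index $l$ in the $a$-th factor is $k_1+\dots+k_a$. Thus $X$ equals the right side of \eqref{modes}. We prove that $P^+X=W$ and that $P^+X=X$.

\emph{Step 1: $P^+X=W$.} The kernel of $P^+$ is the right ideal generated by $U_f^-\cap\ker\varepsilon$. It contains every element of nonzero content and nonpositive degree. Hence $P^+$ kills every word having a nonempty initial segment of nonpositive degree. This kills all terms of \eqref{modes} with $\sigma\ne\mathrm{id}$, since then $D_\sigma\ne\emptyset$. It also kills all terms of $f_{i_1}(z_1)\cdots f_{i_n}(z_n)$ outside $C_{\mathrm{id}}$.

\emph{Step 2: cancellation of poles.} Put $\zeta_\sigma(w)=\prod_{a<b}\zeta_{i_{\sigma(a)}i_{\sigma(b)}}(w_{\sigma(a)}/w_{\sigma(b)})$, so that $M_\sigma(z)=\zeta_{\mathrm{id}}(z)/\zeta_\sigma(z)$. Then $\hat X$ is the expansion of
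\begin{equation}\label{Z}
Z(w,z)=\zeta_{\mathrm{id}}(z)\,\Sym_w\sum_\sigma\frac{\zeta_\sigma(w)}{\zeta_\sigma(z)}\,G_\sigma(w,z).
\end{equation}
The inner sum has no pole along $x_a=x_b$ for $1\le a<b\le n$. Indeed, $G_\sigma$ has a pole there only if $a$ and $b$ are neighbours in the list $\sigma(1),\dots,\sigma(n)$, and the pole is simple. Exchanging these neighbours changes the sign of the residue of $G_\sigma$. It multiplies $\zeta_\sigma(w)/\zeta_\sigma(z)$ by
$$\bigl(g_{i_ai_b}(w_a/w_b)\big/g_{i_ai_b}(z_a/z_b)\bigr)^{\pm1},$$
which equals $1$ when $x_a=x_b$. So the residues cancel in pairs, and
\begin{equation}\label{ZL}
Z=\frac{L(w,z)}{A(z)\,\Delta(w)\,Q(w,z)},\qquad Q=\prod_{a,b:\ i_a=i_b}\bigl(z_b^{d_{i_a}}-w_a^{d_{i_a}}\bigr),
\end{equation}
with $L$ a polynomial.

\emph{Step 3: $P^+X=X$.} Let $w_J\to0$, with $J\ne\emptyset$. All factors of $G_\sigma$ and $\zeta_\sigma(w)$ stay bounded. Since $n+1\notin J$, some $a$ has $\sigma(a)\in J$ and $\sigma(a+1)\notin J$, and the $a$-th factor of $G_\sigma$ tends to zero. Hence $\ord_JZ>0$ for all $J\neq\emptyset$.

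As $\ord_JQ=0$, we get $\ord_JL>\ord_J\Delta$. The expansion of $(AQ)^{-1}$ has coefficients in $\CC[w]$. So every coefficient of $\hat X$ has $\ord_J>0$. By Proposition \ref{borel}(i), the coefficients of $X$ lie in $U_f^+$. This proves Theorem \ref{T1}.

For Theorem \ref{T3}, the $a$-th factor of $G_\sigma^-$ imposes $k_a+\dots+k_n\le0$ if $\sigma(a-1)<\sigma(a)$. Otherwise it imposes $k_a+\dots+k_n>0$ and contributes a minus sign. The kernel of $P^-$ is a left ideal containing all elements of positive degree, which gives Step 1. Step 2 is unchanged.

In Step 3, all factors stay bounded as $w_J\to\infty$, so $\deg_JL\le\deg_J(\Delta Q)$. The function $Q^{-1}$ is now expanded in powers of $z_b/w_a$, and its coefficients have $\deg_J\le-\deg_JQ$. So all coefficients of the sum lie in $U^{\le0}=U_f^-$. \qed

\subsection{Proof of Theorem \ref{T2}}

We first obtain \eqref{ordered} with Laurent polynomials $p$. We then prove uniqueness and use it to exclude negative powers.

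\begin{lem}\label{move}
For homogeneous $b\in N_i$ and $y\in U_f^-$, the product $b(z)y$ is a finite $\CC[z^{\pm1}]$-linear combination of products $y'b'(z)$ with $y'\in U_f^-$ and $b'\in\mathcal B_i$.
\end{lem}
\begin{proof}
Consider the $\CC[z^{-1}]$-linear map
$$(U_f^-\otimes N_i)[z^{-1}]\to U^{\le d_i\bde_i}[z^{-1}],\qquad y'\otimes b'\mapsto\psi_{i,z}(y')\,b'.$$
It is the bijection of Proposition \ref{borel}(ii) plus terms that raise the degree. In each content the degree is bounded above. So the map is invertible, by a geometric series that terminates on each element. Write $b\,\psi_{i,z}(y)$ as an element of its image and apply $\psi_{i,z}^{-1}$.
\end{proof}

Let $W'$ and $A'$ correspond to $z_1,\dots,z_{n-1}$. Write $A=A'A_n$, and let $e$ be the degree of $A_n$ in $z_n$. Since $\ker P^+$ is a right ideal,
$$W=P^+\bigl(W'f_{i_n}(z_n)\bigr)=W'f^+_{i_n}(z_n)+\sum_{l\ge0}z_n^l\,P^+(W'f_{i_n,-l}).$$
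As $z_n\to\infty$, each $G_\sigma$ tends to zero and each $M_\sigma$ is bounded, so $Z\to0$. By \eqref{ZL}, the series $AW$ contains only powers $z_n^k$ with $k<e$. The same holds for $AW'f_{i_n}^+(z_n)$. Writing $[\,\cdot\,]_{<e}$ for truncation to these powers, we obtain
\begin{equation}\label{rec}
AW=A_n\,(A'W')\,f^+_{i_n}(z_n)+\sum_{l=0}^{e-1}\,[A_nz_n^l]_{<e}\;P^+\bigl(A'W'f_{i_n,-l}\bigr).
\end{equation}

Suppose that $A'W'$ is a combination of ordered products with Laurent polynomial coefficients. Move $f_{i_n,-l}$ to the far left by applying Lemma \ref{move} $n-1$ times. The order of the variables is preserved, and $P^+$ replaces the resulting left factor by its counit. By induction, \eqref{ordered} holds with Laurent polynomials $p$. Moreover, \eqref{rec} shows that \emph{they are polynomials in the last variable $z_n$}.

From now on we identify $W$ and the $b(z)$ with the rational functions of $w$ and $z$ of which $\hat W$ and $\widehat{b(z)}$ are expansions. We multiply them by the rule \eqref{shuffle}. An identity between such functions may be expanded again in another domain.

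For $b\in N_i$, expanding $b(z)$ at $z=0$ amounts to substituting $f_{i,k}\mapsto-\sum_{l>0}f_{i,k-l}z^l$ in $z^{-\deg b}b$. Since $b\in\tau_i(U_f^-)$, the result is
$$b^\circ(z)=\sum_{k\ge0}b^\circ_kz^k,\qquad b^\circ_k\in U_f^-,\quad\deg b_k^\circ=-k.$$
Its first nonzero coefficient is $\pm\tau_i^{-1}b$.

\begin{lem}\label{indep}
The products $b^1(z_1)\cdots b^n(z_n)$, $b^a\in\mathcal B_{i_a}$, are linearly independent over $\CC(z_1,\dots,z_n)$.
\end{lem}
\begin{proof}
Take a relation with polynomial coefficients. Expand it at $z_1=0$ and at $z_a=\infty$ for $a>1$. It becomes $\sum_{b\in\mathcal B_{i_1}}b^\circ(z_1)H_b=0$, where each $H_b$ is a polynomial in $z_1$ whose coefficients are $U_f^+$-valued series.

The elements $\tau_{i_1}^{-1}b\in U_f^-$ are linearly independent, and $U_f=U_f^-\otimes U_f^+$. So the lowest powers of $z_1$ cannot cancel, and all $H_b$ vanish. Now apply induction on $n$ to each coefficient of $H_b$.
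\end{proof}

\begin{lem}\label{exch}
For $b\in\mathcal B_i$ and $b'\in\mathcal B_j$ there is a finite expansion
\begin{equation}\label{R}
b'(v)\,b(u)=\sum_{c\in\mathcal B_i,\ c'\in\mathcal B_j}R_{cc'}(u/v)\;c(u)\,c'(v)
\end{equation}
with rational functions $R_{cc'}$ that are regular at $0$.
\end{lem}
\begin{proof}
The map $\psi_{i,u}\psi_{j,v}$ sends $b'(v)b(u)$ and all $c(u)c'(v)$ into $N^{d_i\bde_i+d_j\bde_j}\otimes\CC(u,v)$. By Proposition \ref{borel}(ii), this space has in each content the same finite dimension as $N_i\otimes N_j$. By Lemma \ref{indep}, the images of the $c(u)c'(v)$ form a basis of it. This gives \eqref{R} with unique coefficients in $\CC(u,v)$. All composite currents are invariant under simultaneous scaling of $w,u,v$, so the coefficients depend only on $u/v$.

Expand \eqref{R} in $u$ and $v^{-1}$. Take the component in $U_f^-\otimes U_f^+$ whose two factors have degrees $-k$ and $l$. On the right it is
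$$u^kv^{-l}\sum_{c,c'}R_{cc'}(u/v)\;c_k^\circ\otimes c'_l.$$
The left side is $\sum u^{k'}v^{-l'}\,b'_{l'}b^\circ_{k'}$. By \eqref{drop}, only terms with $k'-k=l'-l\ge0$ contribute. So the component is $u^kv^{-l}$ times a power series in $u/v$.

Let $\rho_{cc'}$ be the coefficient of a fixed negative power of $u/v$ in $R_{cc'}$. Then $\sum\rho_{cc'}\,c_k^\circ\otimes c'_l=0$ for all $k,l$. The sequences $(c_k^\circ)_k$, $c\in\mathcal B_i$, are linearly independent, because their first nonzero terms are. The same holds for the sequences $(c'_l)_l$. Hence all $\rho_{cc'}$ vanish.
\end{proof}

Lemma \ref{indep} gives uniqueness in \eqref{ordered}. Since $Z$ is invariant under simultaneous scaling of $w$ and $z$, uniqueness shows that each $p$ is homogeneous of degree $\deg A$.

It remains to show that $p$ has no pole along $z_a=0$, for each $a$. Let $W^{(a)}$ be the weight function in which $f_{i_a}(z_a)$ is moved to the last place. By \eqref{Z}, the function $Z/\zeta_{\mathrm{id}}(z)$ does not depend on the order of the currents. Hence, as rational functions,
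$$W=\prod_{b>a}g_{i_ai_b}(z_a/z_b)\cdot W^{(a)}.$$
The prefactor is regular at a generic point of $z_a=0$. By \eqref{rec}, so are the coefficients of the ordered expansion of $W^{(a)}$, in which $z_a$ is the last variable.

Move the current in $z_a$ leftwards to the $a$-th place, using Lemma \ref{exch}. This introduces only factors $R_{cc'}(z_a/z_b)$, which are regular at $z_a=0$. By uniqueness, the result is \eqref{ordered}. So the Laurent polynomials $p$ contain no negative power of $z_a$. \qed

\section{Examples}

Let $n=2$, $i_1=i$ and $i_2=j$. In every type, Theorem \ref{T1} reads
$$W=\sum_{k>0,\ k+l>0}f_{i,k}f_{j,l}\,z_1^{-k}z_2^{-l}-g_{ij}(z_1/z_2)\sum_{l\le0,\ k+l>0}f_{j,l}f_{i,k}\,z_1^{-k}z_2^{-l}.$$
For $b\in U_f^+$ we have $P^+(bf_{j,0})=S_j(b)$. So in an untwisted type with $(\al_i,\al_j)\ne0$, the recursion \eqref{rec} gives
$$W=f_i^+(z_1)f_j^+(z_2)+\frac{z_1}{z_1-q^{-(\al_i,\al_j)}z_2}\,S_j\bigl(f_i^+(z_1)\bigr).$$

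In type $A_2^{(2)}$ there is one colour, and
$$g(x)=\frac{(x-q^2)(qx+1)}{(q^2x-1)(x+q)},\qquad A(z)=\prod_{a<b}(z_a-q^{-2}z_b)(z_a+qz_b).$$
Here $g$ is the function $\alpha$ of \cite{KS}. Put $\xi(z)=f^+(z)f_0-q^{-1}f_0f^+(z)$. The series $(q^2w_1-w_2)(w_1+qw_2)f(w_1)f(w_2)$ is antisymmetric, so its integral against $(z-w_1)^{-1}(z-w_2)^{-1}$ vanishes. This identity removes the mode $f_1$ from \cite[Theorem 1]{KS}:
$$P^+(s(z))=-\frac{q^2(1+q)}{1+q^3}\Bigl(\xi(z)+(1-q^{-2})f^+(z)^2\Bigr).$$
The case $n=2$ of \cite[Theorem 2]{KS} then takes the form \eqref{ordered}:
$$W=f^+(z_1)f^+(z_2)+\frac{z_1(z_1-z_2)\,\xi(z_1)-(1+q)(1-q^{-2})\,z_1z_2\,f^+(z_1)^2}{(z_1-q^{-2}z_2)(z_1+qz_2)}.$$
For $n\ge3$, the individual coefficients in \cite{KS} have additional poles, for instance at $z_1=z_2$. The expansion \eqref{ordered} has only the denominator $A(z)$, for every $n$.

\end{document}
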